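# Definable rings in o-minimal structures and the Peterzil–Steinhorn splitting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversano proved that a definably connected associative ring in an o-minimal structure is a product of a null ring and finite-dimensional algebras over definable real closed fields. She left open whether these algebras can be chosen definable. We remove associativity, give a criterion for definability, and determine exactly the real algebras for which definability can fail. The counterexamples come from a negative solution of the Peterzil–Steinhorn problem: a polynomially bounded o-minimal expansion of the real field defines definably indecomposable torsion-free abelian groups of every dimension.

## 1. Introduction

"Definable" allows parameters, and "connected" means definably connected. A *ring* is an abelian group with a bi-additive product. Rings and algebras need not be associative or unital. We write $\operatorname{Ann}R$ for the two-sided annihilator and $R^2$ for the additive group generated by all products.

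A *standard decomposition* of a definable ring is a direct product decomposition
$$R=R_0\times R_1\times\dots\times R_s$$
in which $R_0\subseteq\operatorname{Ann}R$, and $R_1,\dots,R_s$ are non-null finite-dimensional algebras over definable real closed fields $K_1,\dots,K_s$, no two of which are definably isomorphic. We call it *definable* if $R_1,\dots,R_s$ and their scalar multiplications are definable.

### Previous results

Building on Otero, Peterzil and Pillay [OPP], Edmundo [E] described definable associative rings and Lie rings modulo annihilators. The main theorem of Conversano [C] gives a standard decomposition of every connected associative ring. She shows that it can be chosen definable if the Jacobson radical $J$ is null, or if the maximal torsion-free definable subgroup of $J$ is a direct sum of one-dimensional definable subgroups. Whether any hypothesis is needed is left open in [C, §3], even in dimension two.

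The obstacle is a question of Peterzil and Steinhorn [PSte] from 1999, recorded as open in [C, §2]:

> Is every torsion-free abelian definable group a direct sum of one-dimensional definable subgroups?

Edmundo [E] reduced the two-dimensional case to a question about cocycles over a real closed field. Peterzil and Starchenko [PSta] gave a positive answer for $\mathbb R_{\rm an}$ and certain expansions of it. To my knowledge, no counterexample was known.

### New results

Let $p_n$ be the $n$-th prime and put $r_n=\exp(1/\sqrt{p_n})$. The $r_n$ decrease to $1$, and they are algebraically independent by the Lindemann–Weierstrass theorem. Define
$$g(y)=\sum_{n\ge1}2^{-n}(y^{r_n}-1)\quad(y\ge1),\qquad g(y)=-g(1/y)\quad(0<y\le 1),$$
$$f(y,z)=g(yz)-g(y)-g(z).$$
Let $\mathcal S$ be the expansion of $\mathbb R_{\rm an}$ by $f$ and all real power functions, and let $\mathcal E=(\mathcal S,\exp)$.

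**Theorem 1.** *The structures $\mathcal S$ and $\mathcal E$ are o-minimal, and $\mathcal S$ is polynomially bounded. For each $n\ge2$, $\mathcal S$ defines an $n$-dimensional torsion-free abelian group that has exactly one one-dimensional $\mathcal E$-definable subgroup. This group is not a direct sum of two nontrivial definable subgroups in either structure.*

Now work in any o-minimal structure. For a definable real closed field $K$, a *$K$-line* is a group definably isomorphic to $(K,+)$. A *vector group* is a finite direct sum of lines, possibly over different fields. We call $K$ *polynomially bounded* if every definable function $K\to K$ is eventually bounded by some $y^n$, $n\in\mathbb N$.

**Theorem 2.** *Let $R$ be a connected definable ring, not necessarily associative.*

1. *$R^2$ is definable. Both $R^2$ and $R/\operatorname{Ann}R$ are vector groups, and the same fields $K_1,\dots,K_s$ occur in them.*
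2. *$R$ has a standard decomposition over these fields.*
3. *$R$ has a definable standard decomposition if and only if $\operatorname{Ann}R$ has a definable additive complement.*
4. *The conditions in (3) hold if $\operatorname{Ann}R=0$, or if $R=R^2+\operatorname{Ann}R$, or if every $K_i$ is polynomially bounded.*
5. *$R$ embeds definably in a definable unital ring if and only if $(R,+)$ is a vector group. In that case it embeds as an ideal.*

The two algebraic conditions in (4) are optimal.

**Theorem 3.** *For a finite-dimensional real algebra $A$, the following are equivalent.*

- *(i) Every ring that is definable in an o-minimal structure and abstractly isomorphic to $A$ has a definable standard decomposition.*
- *(ii) $\operatorname{Ann}A=0$ or $A=A^2+\operatorname{Ann}A$.*

*If (ii) fails, then $\mathcal E$ defines continuum many rings isomorphic to $A$, pairwise not definably isomorphic, none of which has a definable standard decomposition. None of them is definably isomorphic to a semialgebraic ring.*

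The two-dimensional commutative associative algebra $t\mathbb R[t]/(t^3)$ fails (ii). This settles the question left open in [C, §3].

## 2. A definable cocycle with no definable primitive

We will show that $g$ is not definable from $f$. To do so, we construct an automorphism of an elementary extension that changes $g$ by a homomorphism, and therefore preserves $f$.

### Tools

Elementary extensions of real structures carry the natural valuation $v$, whose valuation ring is the convex hull of $\mathbb R$. The germs at $+\infty$ of the definable functions of an o-minimal expansion of the real field form an elementary extension, its *Hardy field*. It is the definable closure of $\mathbb R$ and the identity germ $x$.

**(F1)** [DS1] The structure $\mathbb R_{{\rm an}^*}$ is o-minimal and polynomially bounded. It defines all restricted analytic functions and real powers. It also defines $\sum c_\alpha t^\alpha$ on $[0,1]$ whenever the exponents form a well-ordered subset of $[0,\infty)$ and $\sum|c_\alpha|2^\alpha<\infty$.

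In (F2)–(F4), $\mathcal R$ is a polynomially bounded o-minimal expansion of $\mathbb R_{\rm an}$ defining all real powers.

**(F2)** [DS2, Theorem B] The structure $(\mathcal R,\exp)$ is o-minimal. In an elementary extension, any subset containing $\mathbb R$ and closed under $\exp$, $\log$ and the $\mathcal R$-definable functions is an elementary substructure.

**(F3)** (Wilkie inequality, [D, §5].) If $\mathcal R\preceq L\preceq L'$ and $L'$ is generated over $L$ by $d$ elements under definable closure, then $\dim_{\mathbb R}(vL'/vL)\le d$.

**(F4)** [Kn, Corollary 1.12] Every elementary extension of $\mathcal R$ has an elementary extension that is immediate and spherically complete, hence maximal as a valued field.

**(F5)** [Ky] In residue characteristic zero, an isomorphism of valued fields extends to an isomorphism between any given maximal immediate extensions.

For integers $k\ge0$ put
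$$G_k(y)=\sum_{n\ge1}2^{-n}r_n^k\,y^{r_n}=y^{r_1}\sum_{n\ge1}2^{-n}r_n^k\,(1/y)^{r_1-r_n}.$$
By (F1), each $G_k$ is definable in $\mathbb R_{{\rm an}^*}$ on $[1,\infty)$, where $g=G_0-1$. Thus $\mathcal S$ is a reduct of $\mathbb R_{{\rm an}^*}$. Together with (F2), this proves the first sentence of Theorem 1.

Let $H$ be the Hardy field of $\mathbb R_{{\rm an}^*}$, and take $N\succeq H$ as in (F4). Every nonzero element of $H$ is asymptotic to some $ux^\rho$ with $u\in\mathbb R^\times$ and $\rho\in\mathbb R$ [M]. The same holds in $N$, since the extension is immediate. Call $\rho$ the *degree* of the element, and put $\deg0=-\infty$.

Let $B=\mathbb R[x^s:s\in\mathbb R]\subseteq H$. For real $u,\rho>0$ and integers $k\ge0$ put
$$a_{k,u,\rho}=G_k(ux^\rho)\in H.$$

### The key estimate

**Lemma 2.1.** *Let $a_i=a_{k_i,u_i,\rho_i}$, $1\le i\le m$, correspond to distinct triples. For every $P\in B[X_1,\dots,X_m]$ and every $i$,*
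$$\deg\frac{\partial P}{\partial X_i}(a)\le\deg P(a)-\rho_i .$$

*Proof.* Each element of $B[a_1,\dots,a_m]$ is a series $\sum c_sx^s$ with bounded, reverse well-ordered support and $\sum|c_s|<\infty$. By dominated convergence, a nonzero such series is asymptotic to its leading term. We may therefore compute in the Hahn field of all formal real series with reverse well-ordered support in $\mathbb R$, where the degree is the largest exponent.

Let $E\subseteq\mathbb R$ be the field generated by the $\rho_i$ and the finitely many exponents in the coefficients of $P$. The integers
$$n-\operatorname{trdeg}_E E(r_1,\dots,r_n)$$
are nondecreasing and bounded by $\operatorname{trdeg}_{\mathbb Q}E$. They are therefore constant from some $n_0$ on, and $(r_n)_{n>n_0}$ is algebraically independent over $E(r_1,\dots,r_{n_0})$.

For $n>n_0$ we can thus choose an $E$-linear map $\lambda_n:\mathbb R\to E$ that vanishes on $E(r_j:j\ne n)$ and has $\lambda_n(r_n)=1$. Define
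$$D_n\Big(\sum c_sx^s\Big)=\sum\lambda_n(s)c_sx^s .$$
This is a derivation of the Hahn field, and it does not increase degrees. It kills the coefficients of $P$, and
$$D_na_i=2^{-n}\rho_i\,r_n^{k_i}u_i^{r_n}x^{\rho_ir_n}.$$
Put
$$w_i=\rho_ix^{\rho_i}\frac{\partial P}{\partial X_i}(a),\qquad M_{in}=r_n^{k_i}u_i^{r_n}x^{\rho_i(r_n-1)}.$$
The chain rule gives $2^nD_n(P(a))=\sum_iw_iM_{in}$. Hence
$$\deg\sum_iw_iM_{in}\le\deg P(a)\qquad(n>n_0).\tag{1}$$

Fix $\eta>0$. Choose $n_1>n_0$ such that $\rho_i(r_n-1)\le\eta$ for all $i$ and all $n\ge n_1$. Choose a real $\xi>0$ such that distinct pairs $(u_i,\rho_i)$ give distinct numbers $u_i\xi^{\rho_i}$.

The entire functions $z^{k_i}(u_i\xi^{\rho_i})^z$ are linearly independent. So are their restrictions to $\{r_n:n\ge n_1\}$, because this set has an accumulation point. Consequently some $m\times m$ submatrix $M$ of $(M_{in})_{i\le m,\,n\ge n_1}$ has nonzero determinant at $x=\xi$. In particular, $\det M\ne0$ in $B$.

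The entries of $M$ are monomials with exponents in $(0,\eta]$. Thus $\deg\det M\ge0$, and every cofactor has degree at most $m\eta$. So the entries of $M^{-1}$ have degree at most $m\eta$. By (1), $\deg w_i\le\deg P(a)+m\eta$. Now let $\eta\to0$. ∎

### The automorphism

**Lemma 2.2.** *For every additive map $\chi:\mathbb R\to\mathbb R$, the $\mathcal S$-reduct of $N$ has an automorphism $\sigma$ that fixes $B$ pointwise and satisfies*
$$\sigma(g(y))=g(\sigma y)+\chi(\deg y)\qquad(y\in N^{>0}).\tag{2}$$

*Proof.* If $P(a)=0$ in Lemma 2.1, then all iterated partial derivatives of $P$ vanish at $a$, so $P=0$. The family $(a_{k,u,\rho})$ is therefore algebraically independent over $B$. Define a $B$-automorphism of the polynomial ring it generates by
$$a_{0,u,\rho}\mapsto a_{0,u,\rho}+\chi(\rho),\qquad a_{k,u,\rho}\mapsto a_{k,u,\rho}\quad(k\ge1).$$
For $P\neq0$ and $c\in\mathbb R^m$, Taylor's formula and Lemma 2.1 give
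$$\deg\big(P(a+c)-P(a)\big)<\deg P(a).$$
So this automorphism preserves degrees, and it extends to a valued field automorphism of the fraction field $F$.

Since $B\subseteq F$, the field $N$ is a maximal immediate extension of $F$. By (F5), the automorphism extends to an automorphism $\sigma$ of $N$. It preserves degrees, and it preserves the order because $N$ is real closed.

*Restricted analytic functions.* Let $\phi$ be one, and write a point of its cube as $b+\varepsilon$ with $b$ real and $\varepsilon$ infinitesimal. The real Taylor estimates transfer to $N$, and $\sigma$ commutes with the Taylor polynomials at $b$. Hence, for every $m$,
$$\deg\big(\sigma\phi(b+\varepsilon)-\phi(b+\sigma\varepsilon)\big)\le(m+1)\max_j\deg\varepsilon_j .$$
Degrees of nonzero elements are real numbers, so the difference is zero.

*Powers.* Every $y\in N^{>0}$ has the form $ux^\rho e^\delta$ with $u>0$ real and $\delta$ infinitesimal. Then $\sigma y=ux^\rho e^{\sigma\delta}$. Since $y^s=u^sx^{\rho s}e^{s\delta}$, we get $\sigma(y^s)=(\sigma y)^s$.

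*Identity (2).* As $g(1/y)=-g(y)$, we may assume $y=ux^\rho e^\delta\ge1$. If $\rho=0$, then (2) holds because $G_0$ is analytic on $(0,\infty)$.

Suppose $\rho>0$. For each $m$ there is a real $C_m$ such that
$$\Big|G_0(we^\delta)-\sum_{k=0}^m G_k(w)\frac{\delta^k}{k!}\Big|\le C_mw^{r_1}|\delta|^{m+1}\qquad(w\ge3,\ |\delta|\le1).$$
This holds in $\mathbb R$, hence in $N$. Apply it with $w=ux^\rho$, to both $\delta$ and $\sigma\delta$. The map $\sigma$ adds $\chi(\rho)$ to $G_0(w)$ and fixes $G_k(w)$ for $k\geq 1$. Therefore
$$\deg\big(\sigma G_0(y)-G_0(\sigma y)-\chi(\rho)\big)\le\rho r_1+(m+1)\deg\delta$$
for every $m$. This proves (2).

Finally, $\chi(\deg yz)=\chi(\deg y)+\chi(\deg z)$. So (2) gives $\sigma f(y,z)=f(\sigma y,\sigma z)$. ∎

### Adding the exponential

The next argument follows the valuation-theoretic analysis of exponential Hardy fields in [DMM, KK].

**Lemma 2.3.** *A germ $h\in H$ that is definable in $\mathcal E$ is definable in $\mathcal S$.*

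*Proof.* Work in the Hardy field $H'$ of $\mathcal E$, and write $\langle X\rangle$ for the $\mathcal S$-definable closure of $\mathbb R\cup X$. Consider sets $X$ of positive elements such that

- $x\in X$;
- the family $(v\xi)_{\xi\in X}$ is $\mathbb R$-linearly independent;
- $\log X\subseteq\langle X\rangle$.

One such set is $\{x,\log x,\log\log x,\dots\}$. By Zorn's lemma choose a maximal one, $X$, and put $L=\langle X\rangle$. We have $v\langle x\rangle=\mathbb R\,vx$. Applying (F3) over $\langle x\rangle$ to finite subsets of $X$ shows that $vX$ spans $vL$.

Every positive element of $L$ is therefore a finite product $w\prod\xi_i^{s_i}$ with $\xi_i\in X$, $w\in L^{>0}$ and $vw=0$. The value $\log w$ is given by a restricted analytic function. Hence $L$ is closed under $\log$.

Let $b\in L$. By maximality of $X$, we have $v(e^b)\in vL$. Write $e^b=aw$ with $a\in L^{>0}$ and $vw=0$. Then $\log w=b-\log a$ is a finite element of $L$, so $w\in L$. Hence $L$ is closed under $\exp$. By (F2), $L=H'$.

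Thus $h\in L':=\langle x,\xi_1,\dots,\xi_d\rangle$ for some distinct $\xi_i\in X\setminus\{x\}$. Suppose $h\notin\langle x\rangle$. By exchange, $L'$ is generated over $\langle x,h\rangle$ by $d-1$ elements. But $\langle x,h\rangle\subseteq H$ has value group $\mathbb R\,vx$, so $vL'/v\langle x,h\rangle$ has dimension at least $d$. This contradicts (F3). ∎

Put $\gamma(t)=g(e^t)$. This function is continuous, $\gamma(0)=0$, and $\gamma(s+t)-\gamma(s)-\gamma(t)$ is definable in $\mathcal E$.

**Proposition 2.4.** *Let $b_i,\rho_i\in\mathbb R$. If the finite sum $\sum_ib_i\gamma(\rho_it)$ is definable in $\mathcal E$, then $\sum_ib_i\otimes\rho_i=0$ in $\mathbb R\otimes_{\mathbb Q}\mathbb R$.*

*Proof.* By Lemma 2.3, the germ $h=\sum b_ig(x^{\rho_i})\in H$ is definable in $\mathcal S$. It is therefore fixed by each $\sigma$ from Lemma 2.2. By (2), $\sum b_i\chi(\rho_i)=0$ for every additive $\chi$. Let $\chi$ run through the coordinate functions of a $\mathbb Q$-basis of $\mathbb R$. ∎

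### Proof of Theorem 1

Choose $\mathbb Q$-linearly independent reals $b_1,\dots,b_{n-1}$. On $U_n=\mathbb R\times(\mathbb R^{>0})^{n-1}$ consider the $\mathcal S$-definable operation
$$(a,y)\oplus(a',y')=\Big(a+a'+\sum_ib_if(y_i,y_i'),\ (y_iy_i')_i\Big).$$
The map
$$\Phi(a,t)=\Big(a+\sum_i b_i\gamma(t_i),\ (e^{t_i})_i\Big)$$
is an isomorphism of topological groups $\mathbb R^n\to U_n$. So $U_n$ is abelian and torsion-free.

An $\mathcal E$-definable subgroup is closed and has finitely many components. It is therefore the image under $\Phi$ of a linear subspace. Suppose $\Phi(\mathbb R(a,\rho))$ is definable, where $0\neq\rho\in\mathbb R^{n-1}$. Then $at+\sum b_i\gamma(\rho_it)$ is definable. But $\sum b_i\otimes\rho_i\ne0$, contradicting Proposition 2.4.

Hence $\mathbb R\times\{(1,\dots,1)\}$ is the only one-dimensional definable subgroup. A nontrivial definable subgroup of $U_n$ is not definably compact, so it contains a one-dimensional definable subgroup [PSte]. Any two nontrivial definable subgroups therefore intersect nontrivially. ∎

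## 3. The structure theorem

In §§3–4 the ambient o-minimal structure is arbitrary. We use the following standard facts.

**(G1)** [P, S] Definable groups satisfy the descending chain condition on definable subgroups. Proper definable subgroups of a connected group have smaller dimension. Connected abelian groups are divisible, and torsion-free definable groups are connected.

It follows that definable quotients of torsion-free abelian definable groups are torsion-free. It also follows that any sum of connected subgroups of an abelian definable group equals a finite subsum, and so is definable.

**(G2)** [E] Quotients by definable normal subgroups are definable. Surjective definable homomorphisms have definable set-theoretic sections.

**(G3)** [PSte] A definable group that is not definably compact has a one-dimensional torsion-free definable subgroup. Every infinite definable field has a definable real closed subfield, and definable real closed fields are one-dimensional.

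**(G4)** [R; E, §1] A one-dimensional torsion-free definable group is a definably ordered abelian group with no proper nontrivial definable subgroup. Its induced structure is o-minimal.

**(G5)** [OPP, PPS] In an o-minimal expansion of a real closed field, definable groups have definable $C^1$ structures for which definable homomorphisms are $C^1$. A definable homomorphism from a connected group is determined by its differential at the identity.

**Lemma 3.1.**

- *(a) A sum of lines in an abelian definable group is a vector group. A definable subgroup of a vector group is a vector group and has a definable complement.*
- *(b) A vector group $V$ is a direct sum of definable $K$-vector spaces $V_K$, where $K$ runs over representatives of the definable isomorphism classes of real closed fields. Definable homomorphisms $V\to W$ of vector groups map $V_K$ into $W_K$, $K$-linearly.*
- *(c) A definable bi-additive map $V\times V\to W$ of vector groups restricts to a $K$-bilinear map $V_K\times V_K\to W_K$. It vanishes on $V_K\times V_{K'}$ for $K\ne K'$.*

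*Proof.* A line either lies in a given definable subgroup or meets it trivially. Adding lines one at a time shows that a sum of lines is a direct sum of lines, and that each definable subgroup has a definable complement. The subgroup is then a definable image of the vector group, hence a sum of lines. This proves (a).

Suppose $\phi:(K,+)\to(K',+)$ is a definable isomorphism, rescaled so that $\phi(1)=1$. For each $a$, the definable subgroup $\{b:\phi(ab)=\phi(a)\phi(b)\}$ contains $1$, so it equals $K$. Thus $\phi$ is a field isomorphism. Hence there are no nonzero definable homomorphisms between lines over different representatives.

Let $V_K$ be the sum of the $K$-lines in $V$. For a definable homomorphism $\phi$ and $w\in V_K$, the subgroup $\{t:\phi(tw)=t\phi(w)\}$ contains $1$, so it equals $K$. This proves (b). Applying (b) in each variable gives (c). ∎

Write $[a]$ for the smallest definable additive subgroup containing $a$. For a definable homomorphism $\phi$ we have $\phi([a])=[\phi(a)]$.

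**Lemma 3.2.** *A torsion-free unital definable ring $\Lambda$ with $\Lambda=[1]$ is a vector group.*

*Proof.* The definable subgroups $\{a:ab=ba\}$ and $\{a:(ab)c=a(bc)\}$ contain $1$. So $\Lambda$ is commutative and associative.

Every ideal is a sum of connected groups $a\Lambda$, hence is definable and connected. By dimension, $\Lambda$ has finite length. It is thus a finite product of local rings, each definable and satisfying the hypotheses. We may assume $\Lambda$ is local.

The residue field $K$ is torsion-free and satisfies $K=[1]$. By (G3) it is real closed. The factors of a composition series of ideals are cyclic modules, so they are definably isomorphic to $K$. By (G2) there is a definable bijection $\Lambda\to K^n$. We may therefore regard $\Lambda$ as a ring definable in the o-minimal structure induced on $K$.

As in [OPP], send $a\in\Lambda$ to the differential at $0$ of $b\mapsto ab$. By (G5), this is a definable additive embedding $\Lambda\to M_n(K)$. Now apply Lemma 3.1(a). ∎

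The next lemma removes the need for associativity. It extends a one-dimensional construction in [C, §3].

**Lemma 3.3.** *If $R$ is a connected ring, then $R/\operatorname{Ann}R$ is torsion-free, and $[uw]$ is a vector group for all $u,w\in R$.*

*Proof.* If $na\in\operatorname{Ann}R$ with $n\geq1$, then $aR=a(nR)=0$, and likewise $Ra=0$. So $R/\operatorname{Ann}R$ is torsion-free. Hence so is its quotient $uR$, and so is $\Lambda:=[uw]\subseteq uR$.

We have $\Lambda=[u]w=u[w]$. For $a\in[u]$, the group $a[w]=[aw]$ lies in $\Lambda$, and it is zero if $aw=0$. Similarly, for $b\in[w]$, the group $[u]b=[ub]$ is zero if $ub=0$. Therefore
$$(aw)*(ub):=ab\qquad(a\in[u],\ b\in[w])$$
is a well-defined, definable, bi-additive product on $\Lambda$. Its identity is $uw$, so Lemma 3.2 applies. ∎

### Proof of Theorem 2

Put $Z=\operatorname{Ann}R$ and let $\pi:R\to V=R/Z$ be the quotient map.

**(1)** By Lemma 3.3, $R^2=\sum_{u,w}[uw]$ is a sum of lines, hence a vector group. By the descending chain condition, finitely many of the maps $a\mapsto ab$ and $a\mapsto ba$ have common kernel $Z$. They embed $V$ in a Cartesian power of $R^2$, so $V$ is a vector group.

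Write $V=\bigoplus V_i$ and $R^2=\bigoplus P_i$ as in Lemma 3.1(b), with $V_i$ and $P_i$ over $K_i$. Multiplication induces a bi-additive map $V\times V\to R^2$. By Lemma 3.1(c), $V_iV_j=0$ for $i\ne j$, and $V_iV_i$ generates $P_i$. No nonzero element of $V$ annihilates $V$ on both sides under this map. Hence $V_i\ne0$ if and only if $P_i\ne0$.

**(2)** Since $R$ is divisible and $V$ is torsion-free, $Z$ is divisible. So $\pi$ has an additive section $\iota$, possibly not definable.

The map $\pi:P_i\to V_i$ is $K_i$-linear. Choose a linear complement $C_i$ of its image and put
$$R_i=P_i\oplus\iota(C_i).$$
Give $\iota(C_i)$ the scalar multiplication transported from $C_i$. Then $\pi:R_i\to V_i$ is linear and surjective. Since multiplication factors through $\pi$, $R_i$ is an ideal and a $K_i$-algebra, with $R_i^2=P_i\ne0$.

The sum $R'=\sum R_i$ is direct. Indeed, if $\sum(p_i+\iota c_i)=0$, then applying $\pi$ gives $c_i=0$ for all $i$, and then $p_i=0$ for all $i$. The same computation shows $R'\cap Z=R^2\cap Z$. This is a vector group, hence divisible. Let $R_0$ be a complement of it in $Z$. As $R'+Z=R$, we get $R=R_0\times R_1\times\dots\times R_s$.

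**(3)** If $Z$ has a definable complement, choose $\iota$ definable in (2). Conversely, in a definable standard decomposition, $R'=R_1\times\dots\times R_s$ is a vector group with $R'+Z=R$. A definable complement of $R'\cap Z$ in $R'$ is a complement of $Z$ in $R$.

**(4)** The case $Z=0$ is trivial. If $R=R^2+Z$, take a definable complement of $R^2\cap Z$ in the vector group $R^2$. If every $K_i$ is polynomially bounded, write $V$ as a direct sum of lines and lift each line by Proposition 4.1 below.

**(5)** Suppose $R$ is a definable subring of a definable unital ring $S$. The connected component $S^0$ is an ideal containing $R$, and $n\cdot1\in S^0$ for some $n\ge1$. Thus $S^0=nS^0\subseteq(S^0)^2$. By (1), $S^0$ is a vector group, and hence so is $R$.

Conversely, if $R$ is a vector group, then by Lemma 3.1(c) it is a product of definable algebras. Adjoin an identity to each factor. ∎

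## 4. Splitting over polynomially bounded fields

Splitting a cocycle by its behaviour at infinity is an idea related to [MS, E, PSta], and special cases of the next proposition follow from the latter two papers. We need it for arbitrary kernels in an arbitrary o-minimal structure.

For polynomially bounded $K$ we use two facts.

- [M] Every nonzero definable germ at $+\infty$ is asymptotic to a constant multiple of a definable endomorphism of $K^{>0}$. There is no nontrivial definable homomorphism $(K,+)\to(K^{>0},\cdot)$.
- [MS; see also E, §1] Every definable ordered group on $(K,<)$ is definably isomorphic to $(K,+)$ or $(K^{>0},\cdot)$.

**Proposition 4.1.** *Let $K$ be a polynomially bounded definable real closed field. Every surjective definable homomorphism $\pi:U\to(K,+)$ with $U$ abelian has a definable homomorphic section.*

*Proof.* **Step 1: reduction to a one-dimensional kernel.** By (G3) there is a definable chain $0=U_0\subset\dots\subset U_m\subseteq U$ with one-dimensional torsion-free factors $U_i/U_{i-1}$ and with $U/U_m$ definably compact. Since $K$ is not definably compact, $\pi(U_m)\ne0$. For the least $j$ with $\pi(U_j)\ne0$, the map $\pi$ induces an isomorphism $U_j/U_{j-1}\to K$.

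It suffices to lift its inverse successively through the maps $U_j/U_{i-1}\to U_j/U_i$, for $i=j-1,\dots,1$. Taking pullbacks, we may assume that $Y=\ker\pi$ is one-dimensional and torsion-free. Order it by (G4).

Choose a definable section $\iota$ with $\iota(0)=0$, and put $c(a,b)=\iota(a)+\iota(b)-\iota(a+b)$. Write $c_a(y)=c(a,y)$ and $(\tau_bh)(y)=h(y+b)$. Then
$$c(a,b)+c_{a+b}=c_b+\tau_bc_a.\tag{3}$$
We need a definable $\lambda:K\to Y$ such that
$$c(a,b)+\lambda(a+b)=\lambda(a)+\lambda(b),\tag{4}$$
for then $\iota-\lambda$ is a homomorphic section.

**Step 2: limits.** Placing $K$ and $Y$ end to end, with a point between them, gives an o-minimal induced structure. So the monotonicity theorem applies to each $c_a$.

By (3), the set of $a$ for which $\lim_{y\to+\infty}c_a(y)$ lies in $Y$ is a definable subgroup of $K$. If it contains $1$, it is all of $K$, and these limits satisfy (4).

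Otherwise $c_1$ or $-c_1$ maps a ray $[y_0,+\infty)$ increasingly onto a ray of $Y$. Translating and reflecting gives a definable order isomorphism $K\to Y$. We may therefore assume that $Y$ is $(K^{>0},\cdot)$ or $(K,+)$.

**Step 3: $Y=(K^{>0},\cdot)$.** Write $c_a\sim u_ap_a$, with $u_a\in K^{>0}$ and $p_a$ a definable endomorphism of $K^{>0}$. Continuity of $p_a$ at $1$ gives $\tau_bc_a\sim c_a$. By (3), read multiplicatively, the definable map
$$a\longmapsto\lim_{y\to+\infty}\frac{c_a(2y)}{c_a(y)}=p_a(2)$$
is a homomorphism $(K,+)\to(K^{>0},\cdot)$. It must be trivial. So $p_1$ has nontrivial kernel and is itself trivial. Thus $c_1$ has a limit in $Y$, and Step 2 gives (4).

**Step 4: $Y=(K,+)$.** Work with definable germs at $+\infty$, and write $\partial$ for differentiation. Derivatives are eventually monotone and of constant sign. The mean value theorem therefore shows that $h=O(y^k)$ implies $\partial h=O(y^{k-1})$.

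Let $I$ be the space of germs that are $O(y^{-2})$. It is stable under $\partial$ and every $\tau_a$. By polynomial boundedness, $\partial^mc_1\in I$ for some $m$. Let $W$ be the $K$-span of the germs $\partial^kc_1$ modulo $I$. On $W$ we have $\partial^m=0$, and Taylor's formula gives $\tau_a=e^{a\partial}$.

Consider the formal power series
$$Q_a(T)=\frac{e^{aT}-1}{e^T-1}=\sum_{k\ge0}q_k(a)T^k,$$
whose coefficients $q_k$ are rational polynomials. The germs $h_a=\sum_{k<m}q_k(a)\partial^kc_1$ form a definable family. From $Q_{a+b}=Q_b+e^{bT}Q_a$ and $(e^T-1)Q_a=e^{aT}-1$ we get
$$h_{a+b}\equiv h_b+\tau_bh_a,\qquad(\tau_1-1)h_a\equiv(\tau_a-1)c_1\pmod I.\tag{5}$$

The left side of (3) is symmetric in $a$ and $b$, so $(\tau_1-1)c_a=(\tau_a-1)c_1$. Thus $d_a=c_a-h_a$ satisfies $(\tau_1-1)d_a\in I$. By the mean value theorem and monotonicity, $|\partial d_a|\le Cy^{-2}$ eventually, for some $C\in K$.

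Hence $d_a+C/y$ is eventually nonincreasing and $d_a-C/y$ is eventually nondecreasing. So $d_a$ is eventually bounded and has a limit $\lambda(a)\in K$, which is definable in $a$. Subtracting the first congruence of (5) from (3) and taking limits gives (4). ∎

## 5. Proof of Theorem 3

A definable ring isomorphic to $A$ is torsion-free, hence connected. Condition (ii) is invariant under abstract ring isomorphism. So (ii) implies (i) by Theorem 2(4).

Suppose (ii) fails. Choose $0\ne z\in\operatorname{Ann}A$ and a nonzero linear form $\ell$ vanishing on $A^2+\operatorname{Ann}A$. For irrational $\rho$ put
$$\psi_\rho(t)=\gamma(t)+\rho\,\gamma(\rho t).$$
By Proposition 2.4, $\psi_\rho$ is not definable in $\mathcal E$.

Let $A_\rho$ be the set $A$ with its original multiplication and with the $\mathcal E$-definable addition
$$a\oplus b=a+b+\big(\psi_\rho(\ell a+\ell b)-\psi_\rho(\ell a)-\psi_\rho(\ell b)\big)z.$$
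The homeomorphism $\Phi_\rho(a)=a+\psi_\rho(\ell a)z$ carries $+$ to $\oplus$. It also satisfies $\Phi_\rho(a)\Phi_\rho(b)=ab=\Phi_\rho(ab)$. So $A_\rho$ is a definable ring isomorphic to $A$.

**No definable standard decomposition.** As in the proof of Theorem 1, a one-dimensional definable subgroup of $A_\rho$ has the form $\Phi_\rho(\mathbb Ra)$. If $\ell a\ne0$, we may assume $\ell a=1$. The subgroup is then $\{ta+\psi_\rho(t)z:t\in\mathbb R\}$, and it would define $\psi_\rho$. Hence the one-dimensional definable subgroups are exactly the real lines in $\ker\ell$.

A ring with a definable standard decomposition is additively generated by its annihilator and its one-dimensional definable subgroups. In $A_\rho$, all of these lie in the proper subgroup $\ker\ell$. So $A_\rho$ has no definable standard decomposition, and (i) fails.

Every connected semialgebraic ring has such a decomposition, by Theorem 2(4) applied in the real field. So $A_\rho$ is not definably isomorphic to a semialgebraic ring.

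**Continuum many classes.** Let $\Theta:A_\rho\to A_{\rho'}$ be a definable isomorphism. It is continuous at some point, hence everywhere. Thus $T=\Phi_{\rho'}^{-1}\Theta\Phi_\rho$ is a real linear automorphism of $A$. By the description of the one-dimensional definable subgroups, $T$ preserves $\ker\ell$. So $\ell T=\mu\ell$ for some $\mu\ne0$, and
$$\Theta(a)=Ta-\psi_\rho(\ell a)\,Tz+\psi_{\rho'}(\mu\,\ell a)\,z.$$

Apply a linear form taking the value $1$ at $z$. It follows that $\psi_{\rho'}(\mu t)-\beta\psi_\rho(t)$ is definable for some $\beta\in\mathbb R$. By Proposition 2.4,
$$1\otimes\mu+\rho'\otimes\rho'\mu=\beta\otimes1+\beta\rho\otimes\rho.$$
Apply to the left tensor factors $\mathbb Q$-linear forms $\mathbb R\to\mathbb Q$ dual to $1,\rho'$. This gives $\mu,\rho'\mu\in\mathbb Q+\mathbb Q\rho$, and so $\rho'\in\mathbb Q(\rho)$.

Each definable isomorphism class therefore contains $A_\rho$ for only countably many $\rho$. Hence there are continuum many classes. ∎
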